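\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\lqs{\leqslant}
\def\gqs{\geqslant}
\def\ee{\varepsilon}
\def\res{\operatornamewithlimits{Res}}
\def\li{\operatorname{Li_2}}
\def\cl{\operatorname{Cl_2}}
\def\farey{\mathscr F}
\def\tq{\tilde q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

\title{Rademacher's conjecture for clusters of poles,\\ and a reciprocity law for Sylvester waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rademacher conjectured that the partial fraction coefficients of $1/((1-q)\cdots(1-q^N))$ tend to those of the infinite product. They are now known to grow exponentially. We prove that the conjecture becomes true, at all roots of unity simultaneously, when each pole is counted together with its close neighbors. The same grouping turns Sylvester's waves into the terms of the Hardy--Ramanujan--Rademacher series. For explicit windows about a fraction $h/k$, the critical radius is $(48k^3N)^{-1/2}$. The cancellation inside a cluster is described by a reciprocity law, which expresses sums of coefficients of order $N$ through coefficients of a fixed order and zeros of the dilogarithm. This law gives every exponentially large term in Rademacher's coefficients and proves relations that O'Sullivan found numerically.
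\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}
Write $e(\tau):=e^{2\pi i\tau}$ and $(q)_N:=(1-q)\cdots(1-q^N)$. All fractions are in lowest terms, and $\farey_N$ is the set of fractions in $[0,1)$ with denominator at most $N$. From his exact formula for the partition function $p(n)$, Rademacher derived an infinite analog of the partial fraction decomposition of $1/(q)_N$:
\begin{equation}\label{pf}
\frac1{(q)_N}=\sum_{h/k\in\farey_N}\sum_{\ell=1}^{\lfloor N/k\rfloor}\frac{C_{hk\ell}(N)}{(q-e(h/k))^\ell},
\qquad
\frac1{(q)_\infty}=\sum_{0\lqs h/k<1}\ \sum_{\ell=1}^{\infty}\frac{C_{hk\ell}(\infty)}{(q-e(h/k))^\ell}\quad(|q|<1).
\end{equation}
He conjectured in \cite[p. 302]{Ra} that $C_{hk\ell}(N)\to C_{hk\ell}(\infty)$.

As in O'Sullivan's papers \cite{OS1,OS2}, it is convenient to work with the residues
\begin{equation}\label{Qdef}
Q_{hk\sigma}(N):=\res_{q=e(h/k)}\frac{q^{\sigma-1}}{(q)_N}\qquad(\sigma\in\Z).
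\end{equation}
Let $L_\alpha(y):=\sum_{j\gqs0}y^j/(j!\,\Gamma(j+1+\alpha))$, and let $\omega_{hk}:=e^{\pi i s(h,k)}$ with $s(h,k)$ the Dedekind sum. The counterpart of \eqref{Qdef} for the infinite product is
\begin{equation}\label{Qinf}
Q_{hk\sigma}(\infty):=-\frac{\pi^{5/2}}{12\sqrt3}\,\frac{\omega_{hk}\,e(\sigma h/k)}{k^{5/2}}\,
L_{3/2}\Bigl(-\frac{\pi^2}{6k^2}\Bigl(\sigma+\frac1{24}\Bigr)\Bigr).
\end{equation}
Positive $\sigma$ give the coefficients in \eqref{pf}. Both for finite $N$ and, by \cite[Eq. (130.6)]{Ra}, for $N=\infty$,
\begin{equation}\label{CQ}
C_{hk\ell}(N)=\sum_{\sigma=1}^{\ell}\binom{\ell-1}{\sigma-1}\bigl(-e(h/k)\bigr)^{\ell-\sigma}Q_{hk\sigma}(N).
\end{equation}
The remaining $\sigma$ count partitions. If $p_N(n)$ is the number of partitions of $n$ into at most $N$ parts, the residue theorem gives
\begin{equation}\label{syl}
-\sum_{h/k\in\farey_N}Q_{hk\sigma}(N)=
\begin{cases}p_N(-\sigma)&\text{if }\sigma\lqs0,\\ 0&\text{if }0<\sigma<N(N+1)/2.\end{cases}
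\end{equation}
The part $-\sum_hQ_{hk(-n)}(N)$ belonging to one denominator $k$ is Sylvester's $k$th wave. Likewise $-\sum_hQ_{hk(-n)}(\infty)$ is the $k$th term of the Hardy--Ramanujan--Rademacher series for $p(n)$. Szekeres \cite[p. 108]{Sz} noticed that the two are close when $N=n$ is small, and speculated that the agreement would improve with $n$; see \cite[Sect. 1.2]{OS4}.

Both predictions are false. After computations of Sills and Zeilberger \cite{SZ}, Rademacher's conjecture was disproved by Drmota and Gerhold \cite{DG} and by O'Sullivan \cite{OS1,OS2}. The waves were treated in \cite{OS4}. The strongest results are in \cite{OS5}, where each fixed coefficient and each fixed wave receives a full asymptotic expansion. They oscillate with amplitude about $e^{0.068N/k}$, a rate set by a zero of the dilogarithm, and Rademacher's values do not appear in these expansions.

Two problems raised in \cite{OS2} motivate this paper. The first is to find how the finite and infinite decompositions in \eqref{pf} are actually related. The second is to explain the numerically observed cancellations between different parts of the sum \eqref{syl}.

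\subsection{Main results: clusters of poles}
Rademacher's principal part at $e(h/k)$ is the limit of a cluster of poles that shrinks to this point.

\begin{theorem}\label{global}
There is an absolute constant $c_*>0$ with the following property. Let $N\gqs2$ and $1\lqs K\lqs c_*\sqrt N/\log N$. Then $\R/\Z$ can be partitioned into arcs $I_{hk}$, indexed by $h/k\in\farey_K$ and with $h/k\in I_{hk}$, so that
\begin{equation}\label{globaleq}
\sum_{a/b\in I_{hk}}Q_{ab\sigma}(N)=Q_{hk\sigma}(\infty)+O\Bigl(\frac1{kK^{3/2}}\Bigr)
\end{equation}
for all $h/k\in\farey_K$ and all integers $|\sigma|\lqs K^2$. The implied constant is absolute. In particular, the absolute values of all the errors add up to $O(K^{-1/2})$.
\end{theorem}

To compare this with the original conjecture, add the principal parts of $1/(q)_N$ belonging to $I_{hk}$ and expand the result in powers of $1/(q-e(h/k))$. The $\ell$th coefficient is given by \eqref{CQ}, with $Q_{hk\sigma}(N)$ replaced by the left side of \eqref{globaleq}. It therefore tends to $C_{hk\ell}(\infty)$ as $K\to\infty$, for every $h$, $k$ and $\ell$. With $\sigma=-n$, the theorem regroups Sylvester's formula term by term into that of Hardy and Ramanujan.

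For a single fraction $h/k$ the cluster can be made explicit, and we can see how small it may be. For $\kappa>0$ put
\begin{equation}\label{window}
\mathcal W_\sigma(N,\kappa):=\sum_{|a/b-h/k|\lqs(m+3/4)/(kN)}Q_{ab\sigma}(N),
\qquad m=\bigl\lfloor\kappa\sqrt{N/k}\bigr\rfloor.
\end{equation}
The radius of this window is asymptotic to $\kappa(k^3N)^{-1/2}$.

\begin{theorem}\label{local}
Fix $h/k$ and let $N\to\infty$.
\begin{enumerate}
\item For fixed $\sigma$ and fixed $\kappa$ with $1/\sqrt{48}<\kappa\lqs3/10$,
\[
\mathcal W_\sigma(N,\kappa)=Q_{hk\sigma}(\infty)+O(N^{-1/4}).
\]
\item The number $48$ cannot be increased. For fixed $\sigma$ and fixed $\kappa$ with $48<\kappa^{-2}<48+12/k$,
\[
\mathcal W_\sigma(N,\kappa)=Q_{hk\sigma}(\infty)-\frac{\sqrt3\,\omega_{hk}\,e(\sigma h/k)}{2\pi^2k^{5/2}}\cos\Bigl(2\pi\sqrt{N/(3k)}\Bigr)+o(1).
\]
\item Uniformly for $0\lqs n\lqs N$,
\[
\mathcal W_{-n}(N,1/4)=Q_{hk(-n)}(\infty)+O\bigl((N-n+1)^{-1/4}\bigr).
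\]
\end{enumerate}
\end{theorem}

For example, the sum of the coefficients $C_{ab1}(N)$ over $|a/b|\lqs(\lfloor\sqrt N/4\rfloor+3/4)/N$ tends to Rademacher's number $C_{011}(\infty)=-\frac6{25}-\frac{12\sqrt3}{125\pi}$. Part (iii) includes Szekeres's case $N=n$: the $k$th wave together with its neighbors is within $O(1)$ of the $k$th Hardy--Ramanujan--Rademacher term.

\subsection{Main results: a reciprocity law}
We next describe how the exponentially large members of a cluster cancel. Fix $h/k$, choose $H$ with $hH\equiv-1\bmod k$, and set
\begin{equation}\label{gam}
\gamma:=\begin{pmatrix}H&-(hH+1)/k\\ k&-h\end{pmatrix}\in\mathrm{SL}_2(\Z),\qquad z:=N(k\tau-h),\qquad\text{so that}\quad\gamma\tau=\frac Hk-\frac N{kz}.
\end{equation}
The $m$th \emph{shell} to the right of $h/k$ is the interval $m\lqs z<m+1$. By Lemma \ref{zeros} below, the poles in this shell fall into the families
\[
\mathcal S_m(u/v;N):=\Bigl\{a/b\ :\ m\lqs N(ka/b-h)<m+1,\quad\gamma(a/b)\equiv u/v\bmod1\Bigr\}\qquad(u/v\in\farey_m).
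\]
For $-|B|/2<A\lqs|B|/2$, the function $\li(w)+4\pi^2A+2\pi iB\log w$, with principal branches, has exactly one zero $w(A,B)$ by \cite[Thm. 1.1]{OS3}.

\begin{theorem}\label{recip}
Fix $h/k$, $\sigma$ and $m\gqs1$. For $0\lqs d\lqs m/2$ let $\Phi_{d,m}(N)$ be the integral \eqref{Phi}. Then for every $u/v\in\farey_m$ and every $\ee>0$,
\begin{equation}\label{recipeq}
\sum_{a/b\in\mathcal S_m(u/v;N)}Q_{ab\sigma}(N)=\sum_{0\lqs d\lqs m/2}Q_{uvd}(m)\,\Phi_{d,m}(N)+O(e^{\ee N}).
\end{equation}
The functions $\Phi_{d,m}$ do not depend on $u/v$. The zero $w=w(d,-m)$ satisfies $|w|<1$, and for every $r\gqs1$
\begin{equation}\label{Phiexp}
\Phi_{d,m}(N)=\frac{w^{-N/k}}{N^2}\Bigl(c_0+\frac{c_1}N+\dots+\frac{c_{r-1}}{N^{r-1}}+O\bigl(N^{-r}\bigr)\Bigr).
\end{equation}
The $c_j$ depend on $N$ only through $N\bmod k$, and $c_0\neq0$. When $k=1$ we have $c_0=(-1)^mz^*e^{-\pi iz^*}$ for $z^*:=m+\log(1-w)/(2\pi i)$.
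\end{theorem}

The multipliers in \eqref{recipeq} are again the residues \eqref{Qdef}, now of order $m$. Four families attached to $0/1$ are estimated by separate arguments in \cite{OS1,OS2}. Table \ref{tab} shows the leading constants that Theorem \ref{recip} gives for them, after adding the conjugate family on the left of $0$. They agree with the constants $b_0$, $e_0$, $c_0$ and $c_0^*$ of \cite{OS2}. The set $\mathcal D(N)$ of that paper is the first shell on each side of $1/2$.

\begin{table}[h]
\centering
\begin{tabular}{l|ccc|c|c}
fractions & $m$ & $u/v$ & $d$ & $Q_{uvd}(m)$ & constant$/(z^*e^{-\pi iz^*})$\\ \hline
$\mathcal A(N)=\{\pm1/b:\ N/2<b\lqs N\}$ & $1$ & $0/1$ & $0$ & $-1$ & $2$\\
$\mathcal E(N)=\{\pm1/b:\ N/3<b\lqs N/2\}$ & $2$ & $0/1$ & $0$ & $-3/4$ & $-3/2$\\
$\mathcal C'(N)=\{\pm2/b:\ 2N/3<b\lqs N,\ b\text{ odd}\}$ & $2$ & $1/2$ & $0$ & $-1/4$ & $-1/2$\\
$\{\pm2/b:\ N/2<b\lqs2N/3,\ b\text{ odd}\}$ & $3$ & $1/2$ & $1$ & $1/8$ & $-1/4$
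\end{tabular}
\caption{Previously studied cases of Theorem \ref{recip}.}\label{tab}
\end{table}

Over a whole shell, the identity \eqref{syl} at order $m$ removes every term with $d\gqs1$. This leads to all the exponentially large terms of a single coefficient. The expansions in \cite{OS5} correspond to the term $m=1$ below. A superscript indicates the fraction to which $\Phi$ is attached.

\begin{cor}\label{allexp}
For fixed $h/k$, $\sigma$ and $M\gqs1$,
\[
Q_{hk\sigma}(N)=\sum_{m=1}^M\Bigl(\Phi^{h/k}_{0,m}(N)+\overline{\Phi^{-h/k}_{0,m}(N)}\Bigr)+O\bigl(e^{\pi N/(16kM)}\bigr).
\]
\end{cor}

\begin{cor}\label{rel}
For fixed $h/k$ and $\sigma$,
\begin{align}
Q_{hk\sigma}(N)+\sum_{0<|a/b-h/k|<2/(kN)}Q_{ab\sigma}(N)&=O\bigl(|w(0,-2)|^{-N/k}N^{-2}\bigr),\label{rel1}\\
\sum_{a/b\in\mathcal E(N)}Q_{ab\sigma}(N)-3\sum_{a/b\in\mathcal C'(N)}Q_{ab\sigma}(N)&=O(e^{0.008N}).\label{rel2}
\end{align}
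\end{cor}

Here $-\log|w(0,-1)|\approx0.06808$ and $-\log|w(0,-2)|\approx0.02567$, so in each line the error is exponentially smaller than the amplitudes of the two terms on the left. Corollary \ref{rel} contains the three asymptotic relations proposed in \cite[Sect. 1.3]{OS2}. Two of them are the cases $k=1,2$ of \eqref{rel1}, and as statements about asymptotic expansions they are the subject of \cite[Thms. 1.1, 1.2]{OS5}. The third is \eqref{rel2}. Its factor $3$ is the ratio of the two waves in $p_2(0)=\frac34+\frac14$.

\subsection{Methods}
Theorem \ref{global} is proved in Section \ref{sec-global}. The difficulty is to take a contour across the unit circle, which is crowded with poles, without making the integral large. We do this with the Schwarz lemma, adapting an argument used by Osserman for minimal surfaces \cite[\S8]{Oss}.

Section \ref{sec-prod} compares $(q)_N$ with a shorter product in the modular transform of $q$. Such quotients belong to the theory of Faddeev's quantum dilogarithm, and Bettin and Drappeau \cite{BD} gave an exact formula for them at roots of unity. We give a short proof of the complex and uniform version needed here. Theorem \ref{local} follows in Section \ref{sec-window}.

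Theorem \ref{recip} is proved in Sections \ref{sec-saddle} and \ref{sec-recip}. Converting the sums to integrals and passing through each saddle-point along a ray from the origin are ideas from \cite{OS1,OS2}. The paths there are verified numerically one at a time, while Proposition \ref{path} treats all of them at once.

\section{Required results}
Throughout, $q=e(\tau)$, $f_N(\tau):=1/(q)_N$ and $(X;q)_\infty:=\prod_{j\gqs0}(1-Xq^j)$. Thus $Q_{hk\sigma}(N)$ is the integral of $q^\sigma f_N(\tau)\,d\tau$ around a small positive loop about $h/k$.

\subsection{Elementary bounds}
For $\Im\tau>0$, $\xi\in\R$ and $r\gqs0$ we have
\begin{align}
|f_N(\tau)|&\lqs\exp\bigl(\pi/(12\Im\tau)\bigr)\qquad(N\lqs\infty),\label{triv}\\
|f_N(\bar\tau)|&=e^{-\pi N(N+1)\Im\tau}|f_N(\tau)|,\label{mirror}\\
|f_N(\xi-ir)|&\lqs e^{-\pi N(N+1)r/2}|f_N(\xi)|.\label{down}
\end{align}
The first follows from the expansion
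\begin{equation}\label{logser}
\log(qX;q)_\infty=-\sum_{j\gqs1}\frac{X^j}{j(q^{-j}-1)}\qquad(|q|<1,\ |X|\lqs1),
\end{equation}
applied to $|q|$ with $X=1$. The other two follow from $|1-e(j\tau)|=e^{-\pi j\Im\tau}|2\sin\pi j\tau|$. Also $f_N(-\bar\tau)=\overline{f_N(\tau)}$. Hence any statement to the left of $h/k$ is the conjugate of a statement to the right of $-h/k$.

\subsection{The modular transformation}
Put $\zeta:=e(h/k)$, $t:=-2\pi i(\tau-h/k)$ and $\tq:=e(\gamma\tau)$, so that $q=\zeta e^{-t}$. The transformation law of Dedekind's function $\eta(\tau)=e(\tau/24)(q)_\infty$, in the form \cite[Thm. 5.1]{Ap}, is
\begin{equation}\label{modular}
f_\infty(\tau)=\Psi(\tau)f_\infty(\gamma\tau),\qquad
\Psi(\tau):=\omega_{hk}\Bigl(\frac{kt}{2\pi}\Bigr)^{1/2}\exp\Bigl(\frac{\pi^2}{6k^2t}-\frac t{24}\Bigr).
\end{equation}
Let $\mathcal L$ be a contour that leaves $h/k$ vertically downwards, circles it once in the positive direction, and returns vertically. Along it $\arg t$ increases from $-\pi$ to $\pi$. The substitution $t\mapsto A/t$ and Hankel's formula for $1/\Gamma$ show that
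\begin{equation}\label{hankel}
\int_{\mathcal L}t^{\alpha-1}e^{A/t-\nu t}\,d\tau=-A^\alpha L_\alpha(-A\nu)\qquad(A>0,\ \nu\in\R).
\end{equation}
With $\alpha=3/2$ and $A=\pi^2/(6k^2)$ this gives
\begin{equation}\label{loop}
\int_{\mathcal L}q^\sigma\Psi(\tau)\,d\tau=Q_{hk\sigma}(\infty).
\end{equation}

\subsection{The dilogarithm and the saddle-point method}\label{dil}
Let $\cl(\theta):=\Im\li(e^{i\theta})$. We use the following facts from \cite[Sect. 4.1]{OS2}, valid for $0<|w|\lqs1$. First, $|\li(w)|\lqs\pi^2/6$. Secondly, $\Im\li(w)$ has the sign of $\Im w$ and absolute value at most $\cl(|\arg w|)$. Thirdly, $\Re\li(w)$ is positive if $|\arg w|\lqs\pi/3$ and negative if $|\arg w|\gqs\pi/2$. We also need
\begin{equation}\label{inv}
\li(e(\xi))+\li(e(-\xi))=2\pi^2(\xi^2-\xi+1/6)\qquad(0<\Re\xi<1).
\end{equation}
For $d\in\Z$ and $z=x+iy$ define
\begin{equation}\label{pd}
p_d(z):=\frac{\pi^2/6+4\pi^2d-\li(e(z))}{2\pi iz},\qquad U_d(z):=-\Re p_d(z).
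\end{equation}
Explicitly,
\begin{equation}\label{Ud}
2\pi|z|^2\,U_d(z)=x\Im\li(e(z))+y\bigl(\pi^2/6+4\pi^2d-\Re\li(e(z))\bigr).
\end{equation}
If $m\gqs1$, $0\lqs d\lqs m/2$ and $w=w(d,-m)$, then by \cite[Thm. 1.9]{OS2}
\begin{equation}\label{sadpt}
p_d'(z^*)=0\quad\text{and}\quad p_d(z^*)=\log w\qquad\text{for}\quad z^*=m+\frac{\log(1-w)}{2\pi i}.
\end{equation}

Finally, we use the saddle-point method as in \cite[p. 127]{Ol} and \cite[Thm. 1.8]{OS2}. Let $p$ and $g$ be holomorphic near a finite polygonal path. Suppose that $p'$ has a simple zero at an interior point $z^*$ of one side, and that $\Re p>\Re p(z^*)$ on the rest of the path. Then $\int e^{-Np}g\,dz$ has an asymptotic expansion
\begin{equation}\label{spm}
e^{-Np(z^*)}N^{-1/2}(a_0+a_1/N+\cdots),\qquad a_0=g(z^*)\bigl(2\pi/p''(z^*)\bigr)^{1/2},
\end{equation}
where the square root makes an acute angle with the direction of the path.

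\section{Dividing the poles into clusters}\label{sec-global}

\subsection{A path to the real axis}

\begin{lemma}\label{schwarz}
Let $g$ be entire and bounded on the strip $0\lqs\Im\tau\lqs Y$. Suppose that $0<y_0:=\Im\tau_0<Y$ and $g(\tau_0)\neq0$. Then there is a path $\Gamma$ from $\tau_0$ to a boundary point $\tau_1$, otherwise inside the open strip, such that
\[
\int_\Gamma\frac{|d\tau|}{|g(\tau)|}\lqs\frac{2y_0}{|g(\tau_0)|},\qquad
|g(\tau_1)|\gqs\frac{|\Im\tau_1-y_0|}{4y_0}\,|g(\tau_0)|.
\]
\end{lemma}
\begin{proof}
Solve $\psi'=g(\psi)$, $\psi(0)=\tau_0$ near $0$. Let $r$ be the radius of the largest disc about $0$ on which $\psi$ is holomorphic with values in the open strip. The Schwarz lemma for maps into the upper half-plane gives $r|g(\tau_0)|\lqs2y_0$.

Since $\psi'$ is bounded on this disc, so is $\psi$. The local existence theorem for the differential equation then continues $\psi$ to a larger disc. By the maximality of $r$, there is a point $s_1$ with $|s_1|=r$ for which $\tau_1:=\psi(s_1)$ is on the boundary of the strip. Let $\Gamma$ be the image of the radius $[0,s_1]$. The integral over $\Gamma$ equals $r$, which proves the first inequality.

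The function $V:=|\Im\psi-\Im\tau_1|$ is positive and harmonic in the disc and vanishes at $s_1$. Harnack's inequality gives $V(\lambda s_1)\gqs V(0)(1-\lambda)/(1+\lambda)$ for $0<\lambda<1$. Letting $\lambda\to1$ we obtain $r|g(\tau_1)|=r|\psi'(s_1)|\gqs V(0)/2$, and the second inequality follows.
\end{proof}

For the rest of this section $K\lqs c_*\sqrt N/\log N$ with $c_*$ small, so that $N$ is large. Implied constants are absolute and independent of $c_*$. Let $h/k<h'/k'$ be adjacent among the rationals of denominator at most $K$. Then $h'k-hk'=1$ and $K^2/2<k^2+k'^2\lqs2K^2$. Their Ford circles touch at
\[
\tau^*=\chi(i),\qquad\text{where}\quad\chi(v):=\frac{h'v+h}{k'v+k},
\]
and $\Im\tau^*=1/(k^2+k'^2)$.

\begin{prop}\label{cut}
There is a path from $\tau^*$ to $-i\infty$ that meets $\R$ exactly once, at a point of $(h/k,h'/k')$ which is not a pole of $f_N$, and along which
\[
\int|q^\sigma f_N(\tau)|\,|d\tau|\ll K^{-5/2}\qquad\text{for all }|\sigma|\lqs K^2.
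\]
\end{prop}
\begin{proof}
Put $y_0:=(\log N)/N$. For $\Im\tau\gqs y_0$ we have $f_N/f_\infty=(q^{N+1};q)_\infty=1+O(N^{-5})$. Therefore
\begin{equation}\label{feta}
|(q)_N|\asymp|\eta(\tau)|\qquad(y_0\lqs\Im\tau\lqs2).
\end{equation}
The function $(\Im\tau)^{1/4}|\eta(\tau)|$ is $\mathrm{SL}_2(\Z)$-invariant, positive and bounded. We build the path in three pieces.

\emph{From $\tau^*$ to height $y_0$.} Let $\varphi=(1+\sqrt5)/2$, and let $v$ move horizontally from $i$ to $\varphi+i$ and then vertically down towards $\varphi$. For $v=\varphi+ir$ and integers $c\neq0$ and $c'$ we have
\[
\frac{\Im v}{|cv+c'|^2}\lqs\frac1{2|c|\,|c\varphi+c'|}\ll1,
\]
because $\varphi$ is badly approximable. Hence $v$ stays in a fixed compact set modulo $\mathrm{SL}_2(\Z)$, and $|\eta(\tau)|\asymp(\Im\tau)^{-1/4}$ for $\tau=\chi(v)$. Moreover $K^2/2\lqs|k'v+k|^2\ll K^2$. So the image curve has length $O(K^{-2})$ and height at most $2/K^2$.

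Follow this curve up to the first point $\tau_0=x_0+iy_0$ of height $y_0$. Then $|x_0-\chi(\varphi)|\ll y_0$. By \eqref{feta}, this piece contributes $O(K^{-1/2}\cdot K^{-2})$.

\emph{From $\tau_0$ to the real axis.} Apply Lemma \ref{schwarz} with $Y=By_0$, for a large absolute constant $B$, and
\[
g(\tau):=(q)_N\exp\Bigl(-\cosh\frac{\tau-x_0}Y\Bigr).
\]
Since $\cos1>1/2$, in the strip we have
\begin{equation}\label{gb}
|g(\tau)|\lqs|(q)_N|\exp\Bigl(-\frac12\cosh\frac{\Re\tau-x_0}Y\Bigr),\qquad|(q)_N|\lqs2^N.
\end{equation}
Also $|g(\tau_0)|\gg y_0^{-1/4}$, whereas $g\ll Y^{-1/4}\lqs y_0^{-1/4}$ on the upper edge by \eqref{feta}. For $B$ large, the second inequality of Lemma \ref{schwarz} therefore excludes the upper edge. So $\tau_1$ is real and $|g(\tau_1)|\gg y_0^{-1/4}$. In particular $\tau_1$ is not a pole, and \eqref{gb} forces
\[
|\tau_1-\chi(\varphi)|\ll y_0\log N\lqs c_*^2K^{-2}.
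\]
The point $\chi(\varphi)$ is at distance $\gg K^{-2}$ from both $h/k$ and $h'/k'$, so $\tau_1$ lies between them if $c_*$ is small. As $|f_N|\lqs1/|g|$ and $q^\sigma\ll1$ in the strip, this piece contributes $O(y_0^{5/4})=O(K^{-5/2})$.

\emph{From $\tau_1$ to $-i\infty$.} Go vertically down. By \eqref{down} the contribution is $\ll|f_N(\tau_1)|/N^2\ll N^{-2}$.
\end{proof}

\subsection{Proof of Theorem \ref{global}}
Choose a path as in Proposition \ref{cut} in each gap, periodically modulo $1$. The crossing points cut $\R/\Z$ into the arcs $I_{hk}$. Let $\mathcal R$ be the upper arc of the Ford circle at $h/k$, taken from the right point of tangency to the left one. With the two adjacent paths it forms a contour that winds once about the points of $I_{hk}$ and about no other real points. Hence
\[
\sum_{a/b\in I_{hk}}Q_{ab\sigma}(N)=\int_{\mathcal R}q^\sigma f_N(\tau)\,d\tau+O(K^{-5/2}).
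\]
On $\mathcal R$ we have $\Im\tau\gqs1/(2K^2)$ and $\Im\gamma\tau=1$. So $f_\infty\ll1$ there, and
\[
q^\sigma(f_N-f_\infty)\ll K^2|q|^{N-K^2}\ll N^{-2}.
\]
We may thus replace $f_N$ by $f_\infty$.

What remains is Rademacher's classical estimate; see \cite[Ch. 5]{Ap}. By \eqref{modular}, $f_\infty-\Psi\ll|kt|^{1/2}$ in the Ford disc, and $\Psi\ll|kt|^{1/2}$ for bounded $t$ outside its interior. Move the integral of $q^\sigma(f_\infty-\Psi)$ to the chord of $\mathcal R$, and extend the integral of $q^\sigma\Psi$ to the whole circle. The chord and the added arcs have length $O(1/(kK))$. On them $t\ll1/(kK)$ and $\Im\tau\lqs2/K^2$, so they contribute $O(k^{-1}K^{-3/2})$. Finally, the whole circle may be deformed to $\mathcal L$, and \eqref{loop} gives \eqref{globaleq}. \qed

\section{The product $(q)_N$ near a fixed fraction}\label{sec-prod}
From now on $h/k$ is fixed, and implied constants may depend on it. We use the variable $z=x+iy$ from \eqref{gam}, so that
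\[
t=-\frac{2\pi iz}{kN},\qquad q^N=\zeta^Ne(z/k),\qquad\Im\gamma\tau=\frac{Ny}{k|z|^2},\qquad d\tau=\frac{dz}{kN}.
\]
For $m\gqs0$ define
\[
G_m(z):=\frac{(\tq)_m}{(q)_N},\qquad\Omega_m:=\C-\bigl((-\infty,m]\cup[m+1,\infty)\bigr).
\]

\begin{lemma}\label{zeros}
For $m\lqs z<m+1$ with $z\neq0$, the products $(q)_N$ and $(\tq)_m$ have the same zeros with the same multiplicities. The function $G_m$ is holomorphic and nonzero on $\Omega_m$, and it is holomorphic at all points of $(0,m]$.
\end{lemma}
\begin{proof}
All zeros occur at rational $\tau$. If $\tau=a/b>h/k$, then $\gamma\tau$ has denominator $v=ak-hb$, and $z=Nv/b$. The order of $(q)_N$ at this point is $\lfloor N/b\rfloor=\lfloor z/v\rfloor$, and the order of $(\tq)_m$ is $\lfloor m/v\rfloor$. These are equal when $\lfloor z\rfloor=m$, and the first is at most the second when $z\lqs m$.
\end{proof}

Define $\beta_n(\xi)$ by $X/(\xi e^X-1)=\sum_{n\gqs0}\beta_n(\xi)X^n/n!$, and for $y>0$ put
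\[
\lambda_n(z):=\frac1{n!}\sum_{j\gqs1}\beta_n(\zeta^{-j})\,j^{n-2}\bigl(\zeta^Ne(z/k)\bigr)^j.
\]
In particular $\lambda_0(z)=\li(e(z))/k^2$. Each $\lambda_n$ is a linear combination of the polylogarithms $\operatorname{Li}_{2-n}(\zeta^re(z/k))$, whose singularities lie at integers $z$. So it continues to the simply connected domain $\Omega_m$. On $\Omega_m$, the symbols $\lambda_n$, $\Psi$, $p_d$ and $U_d$ refer to the continuations from the upper half-plane. Note that $\lambda_n(m+\xi)$, as a function of $\xi\in\Omega_0$, depends on $m$ and $N$ only modulo $k$.

Fix $\delta>0$ and $L\gqs0$. For $y\gqs\delta$ and $z\ll\sqrt N$ we have
\begin{equation}\label{upper}
\log(q^{N+1};q)_\infty=-\sum_{n=0}^L\lambda_n(z)t^{n-1}+O(|t|^L).
\end{equation}
To see this, take $X=q^N$ in \eqref{logser}. For $j\lqs1/(k|t|)$, expand $1/(\zeta^{-j}e^{jt}-1)$ with error $O(|jt|^L)$, and use $|X|\lqs e^{-2\pi\delta/k}$. For larger $j$ we have $|q^{-j}-1|\gg1/N$. These $j$ therefore contribute $O(Ne^{-c/|t|})$ to either side for some $c>0$, which is negligible since $N\ll|t|^{-2}$.

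\begin{prop}\label{Gprop}
Fix $L\gqs0$ and a compact set $E\subset\Omega_0$. Uniformly for $0\lqs m\lqs\sqrt N$ and $z\in m+E$,
\begin{equation}\label{Gexp}
G_m(z)=\Psi(\tau)\exp\Bigl(-\sum_{n=0}^L\lambda_n(z)t^{n-1}+O(|t|^L)\Bigr).
\end{equation}
In particular, for every integer $d$,
\begin{equation}\label{Gsize}
\bigl|G_m(z)\tq^{-d}\bigr|\asymp|t|^{1/2}\exp\bigl(NU_d(z)/k\bigr).
\end{equation}
\end{prop}
\begin{proof}
We propagate \eqref{upper} across the real axis. On compact subsets of $\Omega_0$, translated by $m$, we have $|t|\asymp(m+1)/N\ll N^{-1/2}$. By Lemma \ref{zeros},
\[
R_L(z):=\log(G_m/\Psi)+\sum_{n=0}^L\lambda_n(z)t^{n-1}
\]
is holomorphic on $\Omega_m$. In the upper half-plane, \eqref{modular} gives
\[
G_m/\Psi=(q^{N+1};q)_\infty/(\tq^{\,m+1};\tq)_\infty,
\]
and we use this to fix the logarithm. Let $E_0$ be the disc $|\xi-2i|\lqs1$. On $m+E_0$ we have $\Im\gamma\tau\gg N/(m+1)^2$, so the logarithm of the denominator is $O(e^{-c/|t|})$. With \eqref{upper}, $R_L\ll|t|^L$ on $m+E_0$.

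Next we need a crude bound on any fixed compact set. We have $\Re R_L=\log|(\tq)_m|-\log|(q)_N|+O(N)$. Logarithmic singularities are integrable, and each of the $N+m$ factors contributes $O(N)$ to the area integral of $|\Re R_L|$. As $\Re R_L$ is harmonic, its gradient is $O(N^2)$ on smaller compact sets. Integrating from $m+E_0$ shows that $R_L\ll N^2$ on $m+E_1$, where $E_1$ is a connected open neighborhood of $E\cup E_0$ with compact closure in $\Omega_0$.

Hadamard's three circles theorem, applied along chains of discs in $E_1$, now gives
\[
R_L\ll N^2|t|^{\theta L}\ll|t|^{\theta L-4}\qquad\text{on }m+E,
\]
with $\theta>0$ depending only on $E$ and $E_1$. Use this with $L$ replaced by an integer $L'\gqs(L+4)/\theta$. Since $R_{L'}-R_L\ll|t|^L$, we obtain \eqref{Gexp}. The case $L=0$ gives \eqref{Gsize}, because
\begin{equation}\label{phase}
\exp\Bigl(\frac{\pi^2}{6k^2t}-\frac{\lambda_0(z)}t\Bigr)\tq^{-d}=e(-dH/k)\,e^{-Np_d(z)/k}.\qedhere
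\end{equation}
\end{proof}

\section{The sum $\mathcal W_\sigma(N,\kappa)$}\label{sec-window}
We prove the three parts of Theorem \ref{local} together. In all of them $\kappa\lqs3/10$ and $|\sigma|\lqs N$. Let $N$ be large, take $m$ as in \eqref{window}, and put $\rho:=m+3/4$. The window is $|z|\lqs\rho$. Set
\[
T:=\frac{2\pi\rho}{kN}\asymp N^{-1/2},\qquad s:=\frac N{24k\rho^2},\qquad\mu:=s-\frac\sigma{kN},\qquad y_1:=\frac1{2\pi}\log\frac1T.
\]
On the circle $|z|=\rho$ we have $|t|=T$ and
\begin{equation}\label{circ}
|q^\sigma\Psi|\asymp T^{1/2}e^{2\pi\mu y},\qquad|q^N|=e^{-2\pi y/k},\qquad\Im\gamma\tau=24sy.
\end{equation}
Let $J:=2k$ in parts (i) and (iii), and $J:=2k+1$ in part (ii). Since $s\to1/(24\kappa^2)>0.46$, there is a constant $c>0$ with
\begin{equation}\label{murange}
0<\mu\lqs J/k-c,\qquad\mu\lqs24s-1,\qquad\text{and in part (ii)}\quad2+c\lqs\mu\lqs5/2-c.
\end{equation}
Our error terms will be $O(\Delta)$ for
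\[
\Delta:=N^{-1}T^{1/2-\mu}\log N+T^{1/2}.
\]
This is $O(N^{-1/4})$ in parts (i) and (iii), and $o(1)$ in part (ii).

\subsection{Expressing $\mathcal W_\sigma(N,\kappa)$ as an integral}
Let $\mathcal U$ be the positively oriented arc of $|z|=\rho$ on which $y\gqs y_1$.

\begin{prop}\label{winint}
We have $\mathcal W_\sigma(N,\kappa)=\int_{\mathcal U}q^\sigma f_N(\tau)\,d\tau+O(\Delta)$.
\end{prop}
\begin{proof}
We surround the window by a contour that is symmetric in the real axis. It follows the circle $|z|=\rho$ except for a small detour where $|y|\lqs\delta$, with $\delta>0$ a small constant. It is enough to describe the right side.

\emph{Crossing the real axis.} Let $u/v<u'/v'$ be the adjacent rationals of denominator at most $m$ for which the value of $\gamma\tau$ at $z=\rho$ lies in $[u/v,u'/v')$. Let $x_1$ be the value of $z$ at which $\gamma\tau$ equals their mediant $\theta$. Then $x_1=\rho+O(1/m)$. By Lemma \ref{zeros}, the poles with $z<x_1$ are exactly those with $z\lqs\rho$. From $x_1$ follow the circle $\Re\gamma\tau=\theta$ up to height $\delta$, and then move horizontally a distance $O(1/m)$ to reach $|z|=\rho$.

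The denominator $l$ of $\theta$ satisfies $m<l\lqs2m$. From $\prod_{j=1}^{l-1}|1-e(j\theta)|=l$ we get $\prod_{j=1}^m|1-e(j\theta)|\gqs2^{-m}$. Also $|1-r\xi|\gqs|1-\xi|/2$ for $|\xi|=1$ and $0\lqs r\lqs1$. Hence $|(\tq)_m|\gqs4^{-m}$ on the circular piece. The same bound holds on the horizontal piece by \eqref{triv}.

Since $\cl(3\pi/2)=-0.9159\ldots$, we may choose $\delta$ so that $U_0(z)\lqs-0.9/(2\pi m)$ on the detour. Then \eqref{Gsize} and $N/k\gqs m^2/\kappa^2$ give
\[
|f_N|=\frac{|G_m|}{|(\tq)_m|}\ll\exp\Bigl(m\Bigl(\log4-\frac{0.9}{2\pi\kappa^2}\Bigr)\Bigr)\lqs e^{-m/5}.
\]
So the detour is negligible.

\emph{The arc $\delta\lqs y\lqs y_1$.} Write
\begin{equation}\label{split}
f_N(\tau)=\Psi(\tau)\,f_\infty(\gamma\tau)\,(q^{N+1};q)_\infty.
\end{equation}
The middle factor is $O(1)$, and \eqref{upper} gives
\[
\log|(q^{N+1};q)_\infty|=\frac N{2\pi k}\Im\frac{\li(e(z))}z+O(1).
\]
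On this arc $\arg z=o(1)$ and $e(z)=-ir(1+o(1))$ for $r=e^{-2\pi y}$. As $\Im\li(-ir)\lqs-8r/9$, the main term is negative. Therefore $q^\sigma f_N\ll T^{1/2-\mu}$ by \eqref{circ}, and the arc contributes $O(\Delta)$.

\emph{The lower half.} By \eqref{mirror}, the integrand on the mirror images of these pieces is no larger than on the pieces themselves. On the mirror image of $\mathcal U$, \eqref{triv} and \eqref{mirror} bound it by
\[
\exp\bigl(2\pi|y|-\pi N|y|/k+\pi kN/(12|y|)\bigr).
\]
This is negligible because $|y|\gqs y_1\to\infty$.
\end{proof}

\subsection{The asymptotic behavior of $\mathcal W_\sigma(N,\kappa)$}
Euler's identity is
\[
(qX;q)_\infty=\sum_{j\gqs0}\alpha_jX^j,\qquad\alpha_j:=\frac{(-1)^jq^{j(j+1)/2}}{(q)_j}.
\]
For fixed $j$ and small $t$ we have $|\alpha_j|\asymp|t|^{-\lfloor j/k\rfloor}$. Put $b_j(\tau):=q^{\sigma+jN}\alpha_j\Psi(\tau)$.

\begin{lemma}\label{euler}
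We have $\displaystyle\mathcal W_\sigma(N,\kappa)=\sum_{0\lqs j\lqs k\mu}\int_{\mathcal L}b_j(\tau)\,d\tau+O(\Delta)$, where $\mathcal L$ uses the circle $|z|=\rho$.
\end{lemma}
\begin{proof}
Let $z\in\mathcal U$. For $j\lqs1/(kT)$, the quantity $|q^{-j}-1|$ is $\gg T$ if $k\mid j$ and $\gg1$ otherwise. For larger $j$ it is $\gg1/N$. So \eqref{logser} shows that $(qX;q)_\infty\ll1$ for $|X|\lqs2T^{1/k}$. Now $|q^N|=T^{1/k}e^{-2\pi(y-y_1)/k}$, and Cauchy's estimate with \eqref{split} gives
\[
q^\sigma f_N=\sum_{j<J}b_j+O\Bigl(T^{1/2}e^{2\pi\mu y}\bigl(e^{-2\pi(y-y_1)J/k}+e^{-48\pi sy}\bigr)\Bigr).
\]
By \eqref{murange} the error decays exponentially in $y-y_1$, and its integral over $\mathcal U$ is $O(\Delta)$.

On the whole circle,
\[
|b_j|\asymp T^{1/2-\lfloor j/k\rfloor}e^{2\pi(\mu-j/k)y}.
\]
If $k\mu<j<J$, then $j<2k$ by \eqref{murange}. The circle has length $T$ in the $\tau$-plane, so $\int_{\mathcal U}b_j\,d\tau\ll T^{1/2}$.

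If $j\lqs k\mu$, we complete $\mathcal U$ to $\mathcal L$. The arcs with $0\lqs y\lqs y_1$ contribute $O(\Delta)$, since $b_j\ll T^{1/2-\mu}$ there. On the vertical parts of $\mathcal L$, where $z=-ir$ with $0<r\lqs\rho$, we have
\[
b_j\ll|t|^{1/2-\lfloor j/k\rfloor}\exp\bigl(-2\pi(\mu-j/k)r-2\pi s(\rho^2/r-r)\bigr).
\]
For $j<2k$ the integrand is thus $O(|t|^{-1/2})$ on the whole lower part of $\mathcal L$, which contributes $O(T^{1/2})$.

The case $j=2k$ occurs only in part (ii), where $\mu-2\gqs c$. Then the lower semicircle contributes $O(N^{-1}T^{-3/2})=O(T^{1/2})$. On the vertical parts the exponential is at most $e^{-2\pi c\rho^2/r}$, so they are negligible.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{local}]
The term $j=0$ in Lemma \ref{euler} is $Q_{hk\sigma}(\infty)$ by \eqref{loop}. For $j\gqs1$ write
\[
b_j=\omega_{hk}\zeta^{\sigma+jN}\Bigl(\frac{kt}{2\pi}\Bigr)^{1/2}\alpha_j\,e^{A/t-\nu t},\qquad A=\frac{\pi^2}{6k^2},\quad\nu=jN+\sigma+\frac1{24}>0.
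\]
Choose $t_0>0$ so that $\alpha_1,\dots,\alpha_{2k}$ have no poles in $0<|t|\lqs t_0$. Change the radius of $\mathcal L$ to $|t|=\min(t_0,\sqrt{A/\nu})$. Then $e^{A/t-\nu t}\ll1$ on $\mathcal L$. For $1\lqs j<2k$ it follows that
\[
\int_{\mathcal L}b_j\,d\tau\ll\nu^{-1/4}\ll(N+\sigma+1)^{-1/4}.
\]
This proves parts (i) and (iii).

In part (ii) there is one more term, $j=2k$. Since $(\zeta)_{k-1}=k$, we have $\alpha_{2k}=(2k^4t^2)^{-1}+O(|t|^{-1})$, and the error contributes $O(N^{-1/4})$ as before. Apply \eqref{hankel} with $\alpha=-1/2$ and use $L_{-1/2}(-y)=\cos(2\sqrt y)/\sqrt\pi$. The result is
\[
\int_{\mathcal L}b_{2k}\,d\tau=-\omega_{hk}\zeta^\sigma\Bigl(\frac k{2\pi}\Bigr)^{1/2}\frac{\cos(2\sqrt{A\nu})}{2k^4\sqrt{\pi A}}+O(N^{-1/4}).
\]
As $\nu=2kN+O(1)$, this is the oscillating term in part (ii).
\end{proof}

\section{Paths through the saddle-points}\label{sec-saddle}
From here on $m\gqs1$ is fixed. We consider $U_d$ on the strip $m\lqs x\lqs m+1/2$, where it is continuous, using the branch from $\Omega_m$. Formulas \eqref{inv} and \eqref{Ud} give its boundary values:
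\begin{alignat}{2}
2\pi|z|^2U_d&=y\bigl(\pi^2/6+4\pi^2d-\li(-e^{-2\pi y})\bigr)&&(z=m+\tfrac12+iy,\ y\in\R),\label{right}\\
2\pi|z|^2U_d&=y\bigl(\pi^2/6+4\pi^2d-\li(e^{-2\pi y})\bigr)&&(z=m+iy,\ y\gqs0),\label{leftup}\\
2\pi|z|^2U_d&=r\bigl(2\pi^2(m-2d)+\pi^2/6-\li(e^{-2\pi r})-2\pi^2r^2\bigr)\qquad&&(z=m-ir,\ r\gqs0).\label{leftdown}
\end{alignat}

\begin{lemma}\label{box}
Let $Y$ be large, and consider the boundary of the rectangle $m\lqs x\lqs m+1/2$, $|y|\lqs Y$. Then $U_{-1}\lqs0$ on its upper half and $U_{\lfloor m/2\rfloor+1}\lqs0$ on its lower half.
\end{lemma}
\begin{proof}
On the vertical sides this follows from \eqref{right}--\eqref{leftdown}, since $m-2d\lqs-1$ for $d=\lfloor m/2\rfloor+1$ and $\li$ is negative on the negative axis. On the top side, the right side of \eqref{Ud} is at most $(m+1)\pi^2/6-Y(4\pi^2-\pi^2/3)$. On the bottom side it is $-2\pi^2Y^3+O(Y)$ by \eqref{inv}.
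\end{proof}

Now let $0\lqs d\lqs m/2$, and take $w$ and $z^*=x^*+iy^*$ as in \eqref{sadpt}.

\begin{lemma}\label{wloc}
We have $|w|<1$, $-\pi<\arg w<0$ and $|\arg w+2\pi d/m|\lqs\pi/(12m)$. Moreover
\[
m<x^*<m+1/4,\qquad-\frac{\log2}{2\pi}<y^*<\frac m2.
\]
\end{lemma}
\begin{proof}
Consider the map $\lambda\mapsto(\li(e^\lambda)+4\pi^2d)/(2\pi im)$ on the rectangle
\[
-\pi/12\lqs\Re\lambda\lqs0,\qquad|\Im\lambda+2\pi d/m|\lqs\pi/(12m),\qquad-\pi\lqs\Im\lambda\lqs0.
\]
By the facts in Section \ref{dil}, its values are within $\pi/(12m)$ of $-2\pi id/m$ and have real part at most $0$. Their imaginary parts lie strictly between $-\pi$ and $0$. This is automatic unless $d=0$ or $d=m/2$, and in those cases it follows from the sign of $\Re\li(e^\lambda)$. Brouwer's theorem gives a fixed point, which must be $\log w$ by the uniqueness of $w$. Since $\Im w<0$,
\begin{equation}\label{logw}
\log|w|=\frac{\Im\li(w)}{2\pi m}<0.
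\end{equation}
Hence $0<\arg(1-w)<\pi/2$ and $|1-w|<2$. This gives the bounds on $x^*$ and the lower bound on $y^*$.

If $d=0$, then $\Re\li(w)\gqs e^{-\pi/12}\cos(\pi/12)-\sum_{n\gqs7}n^{-2}>1/2$, and so $|\arg w|>1/(4\pi m)$. The last inequality is clear for $d\gqs1$. Therefore $|1-w|>1/(20m)$ and $y^*<\log(20m)/(2\pi)<m/2$.
\end{proof}

Put $c:=z^*/x^*=1+i\alpha$, so that $\alpha<1/2$. Let $\mathcal P$ be the polygonal path with vertices $m$, $mc$, $(m+\frac12)c$ and $m+\frac12$.

\begin{prop}\label{path}
For all $z\in\mathcal P$ other than $z^*$ we have $U_d(z)<U_d(z^*)=-\log|w|$.
\end{prop}
\begin{proof}
\emph{The ray.} By \eqref{pd}, the derivative of $xU_d(cx)$ is $-\log|1-e(cx)|$. Consequently
\[
x\bigl(U_d(cx)-U_d(z^*)\bigr)=-\int_{x^*}^x\log\frac{|1-e(c\xi)|}{|w|}\,d\xi.
\]
Since $1-e(cx^*)=w$, it suffices to show that $|1-e(cx)|-|w|$ has the sign of $x-x^*$. Write $e(cx)=re^{i\theta}$ with $r=e^{-2\pi\alpha x}$ and $\theta=2\pi(x-m)$. If $\pi/2\lqs\theta\lqs\pi$, then $|1-e(cx)|>1>|w|$. If $0<\theta<\pi/2$, then
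\[
\frac d{dx}|1-e(cx)|^2=4\pi r\bigl(\sin\theta+\alpha(\cos\theta-r)\bigr)>0.
\]
Indeed, $r\gqs1$ when $\alpha\lqs0$, while for $0<\alpha<1/2$ the bracket exceeds $\sin\theta-\alpha(1-\cos\theta)>0$. This proves the inequality on the ray, including at the two corners.

\emph{The vertical sides when $\alpha>0$.} By \eqref{right} and \eqref{leftup}, $2\pi U_d=yD(y)/(x^2+y^2)$ with $D>0$ and $0<y<x/2$. Thus
\[
y\,\frac{\partial}{\partial y}\log U_d\gqs\frac35+\frac{yD'}D.
\]
On the left side $D'>0$. On the right side $D\gqs\pi^2/6$ and $yD'=-2\pi y\log(1+e^{-2\pi y})\gqs-1/e$. In both cases $U_d$ increases towards the corner.

\emph{The vertical sides when $\alpha<0$.} On the right side $U_d\lqs0<U_d(z^*)$ by \eqref{right}. On the left side, $z=m-ir$ with $0\lqs r\lqs|y^*|<(\log2)/(2\pi)$. The bracket in \eqref{leftdown} is nonnegative at $r=0$ and has derivative $-2\pi\log(e^{2\pi r}-1)>0$. So $U_d$ again increases towards the corner.
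\end{proof}

\section{The sums over $\mathcal S_m(u/v;N)$}\label{sec-recip}
In this section $\sigma$ is fixed. Define, with integration along the real axis,
\begin{equation}\label{Phi}
\Phi_{d,m}(N):=\frac1{kN}\int_m^{m+1/2}q^\sigma\,G_m(z)\,\tq^{-d}\,dz.
\end{equation}

\subsection{Expressing the sums as integrals}

\begin{lemma}\label{ends}
Let $\ee>0$. For all small $\delta>0$, both $G_m(z)$ and the residues $Q_{ab\sigma}(N)$ are $O(e^{\ee N})$ on the set
\[
z\in[m,m+\delta]\cup[m+\tfrac12-\delta,m+1-\delta].
\]
The bound for the residues also holds for $m+1-\delta\lqs z<m+1$.
\end{lemma}
\begin{proof}
Consider the circle $|z-m|=2\delta$. On its right half apply \eqref{Gsize} to $G_m$. On its left half write $G_m=(1-\tq^{\,m})G_{m-1}$ and apply \eqref{Gsize} to $G_{m-1}$. Both branches of $U_0$ tend to $0$ as $z\to m$, and $|\tq|\lqs e^{O(\delta N)}$. So for small $\delta$ we have $G_m\ll e^{\ee N}$ on the circle. By Lemma \ref{zeros} and the maximum principle, this also holds inside it. In the same way $G_{m+1}\ll e^{\ee N}$ for $|z-m-1|\lqs2\delta$.

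On $[m+\frac12-\delta,m+1-\delta]$ we have $U_0(z)=\cl(2\pi z)/(2\pi z)\lqs\ee$. Hence $G_m\ll e^{\ee N}$ within distance $O(1/N)$ of this interval.

To bound a residue, write $f_N=G_j/(\tq)_j$, with $j=m+1$ near $z=m+1$ and $j=m$ elsewhere. Since $|d(\gamma\tau)/dz|\asymp N$, we can surround the pole by a circle of radius $\asymp1/N$ in the $z$-plane that encloses no other pole and on which $|(\tq)_j|\gg1$. Integrating over this circle gives the bound.
\end{proof}

\begin{proof}[\bf Proof of \eqref{recipeq}]
Let $\Pi(X)$ be the principal part of $1/(X)_m$ at $X=e(u/v)$. By \eqref{Qdef},
\begin{equation}\label{Pi}
\Pi(0)=-Q_{uv0}(m),\qquad\Pi(X)=\sum_{d\gqs1}Q_{uvd}(m)X^{-d}\quad(|X|>1).
\end{equation}
In the strip $m<x<m+1$, the function $q^\sigma G_m(z)\Pi(\tq)$ has poles only at the points of $\mathcal S_m(u/v;N)$. Its residues there equal those of $q^\sigma f_N=q^\sigma G_m/(\tq)_m$, because $G_m$ is holomorphic.

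For large $N$ choose $x_0\in(m+\delta/2,m+\delta)$ and $x_1\in(m+\frac12-\delta,m+\frac12)$ at which $\gamma\tau\equiv u/v+1/2\bmod1$. Let $\mathcal R$ be the boundary of the rectangle $x_0\lqs x\lqs x_1$, $|y|\lqs Y$, with $Y$ as in Lemma \ref{box}. The shell contains $O(N)$ poles, so Lemma \ref{ends} gives
\[
\sum_{a/b\in\mathcal S_m(u/v;N)}Q_{ab\sigma}(N)=\frac1{kN}\int_{\mathcal R}q^\sigma G_m(z)\Pi(\tq)\,dz+O(Ne^{\ee N}).
\]

On $\mathcal R$, the point $\gamma\tau$ stays at distance $\gg1$ from $u/v+\Z$. This is because $|\Im\gamma\tau|\asymp N|y|$, while $\Re\gamma\tau$ changes by only $O(Ny^2)$ along the vertical sides. Put $D:=\lfloor m/2\rfloor$. By \eqref{Pi},
\[
\Pi(\tq)=
\begin{cases}
-Q_{uv0}(m)+O(|\tq|)&\text{on the upper half of }\mathcal R,\\[2pt]
\sum_{d=1}^DQ_{uvd}(m)\tq^{-d}+O(|\tq|^{-D-1})&\text{on the lower half of }\mathcal R.
\end{cases}
\]
After multiplication by $q^\sigma G_m$, the two errors are $O(e^{NU_{-1}/k})$ and $O(e^{NU_{D+1}/k})$ by \eqref{Gsize}. If $\delta$ is small, both are $O(e^{\ee N})$ by Lemma \ref{box} and continuity.

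The main terms are holomorphic inside $\mathcal R$, so their paths may be moved to $[x_0,x_1]$. The upper half runs from right to left, which cancels the minus sign. Extending the interval to $[m,m+\frac12]$ costs $O(e^{\ee N})$ by Lemma \ref{ends}. Since $\ee$ is arbitrary, \eqref{recipeq} follows.
\end{proof}

\subsection{Applying the saddle-point method}

\begin{proof}[\bf Completion of the proof of Theorem \ref{recip}]
Lemma \ref{wloc} shows that $|w|<1$. Move the left side of $\mathcal P$ to the line $x=m+\delta$, with $\delta$ small enough that Proposition \ref{path} remains true. By Lemma \ref{ends} we may integrate along this path in \eqref{Phi}, at a cost of $O(e^{\ee N})$ with $\ee<-(\log|w|)/k$.

The new path is a compact subset of $\Omega_m$. On it, \eqref{Gexp} and \eqref{phase} show that the integrand is
\[
\omega_{hk}\zeta^\sigma e(-dH/k)\Bigl(\frac{-iz}N\Bigr)^{1/2}e^{-\lambda_1(z)}e^{-Np_d(z)/k}
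\Bigl(1+\frac{g_1(z)}N+\dots+\frac{g_r(z)}{N^r}+O\bigl(N^{-r-1}\bigr)\Bigr),
\]
where the holomorphic functions $g_j$ depend on $N$ only modulo $k$. From $(zp_d)'=\log(1-e(z))$ we find
\[
p_d''(z^*)=\frac{2\pi(1-w)}{iz^*w}\neq0.
\]
Applying \eqref{spm} to each term gives \eqref{Phiexp}, with
\[
c_0=\frac{\omega_{hk}\zeta^\sigma e(-dH/k)}{\sqrt k}\,z^*\Bigl(\frac w{1-w}\Bigr)^{1/2}e^{-\lambda_1(z^*)}\neq0.
\]
The square root here is the principal one. Indeed $w/(1-w)$ is in the lower half-plane, so the product of principal roots $(iz^*)^{1/2}(w/(1-w))^{1/2}$ makes an acute angle with $z^*$.

If $k=1$, then $\lambda_1(z)=\frac12\log(1-e(z))$, and so $c_0=z^*(1-w)^{-1/2}=(-1)^mz^*e^{-\pi iz^*}$.
\end{proof}

\subsection{Cancellation between the shells}

\begin{proof}[\bf Proof of Corollary \ref{allexp}]
By \eqref{syl}, the sum of $Q_{uvd}(m)$ over $u/v\in\farey_m$ is $-1$ for $d=0$ and is $0$ for $1\lqs d\lqs m/2$. Adding the formulas \eqref{recipeq} therefore gives
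\begin{equation}\label{shell}
\sum_{m\lqs N(ka/b-h)<m+1}Q_{ab\sigma}(N)=-\Phi_{0,m}(N)+O(e^{\ee N}).
\end{equation}
The shells on the left give the conjugates of the corresponding expressions for $-h/k$. There are no poles with $0<|z|<1$. So it suffices to show that the sum of all residues with $|z|<M+1$ is $O(e^{\pi N/(16kM)})$.

By Lemma \ref{ends}, we may replace this sum by the integral of $q^\sigma f_N$ around a rectangle with horizontal sides $y=\pm Y$ and vertical sides at $\pm(M+\frac12)+O(1/N)$. Place the right side where $\gamma\tau\equiv1/(M+1)\bmod1$. On its upper half $|(\tq)_M|\gg1$, so $f_N\ll e^{NU_0/k}$ by \eqref{Gsize}. Formula \eqref{right} gives
\[
U_0\lqs\frac{\pi y}{8(x^2+y^2)}+O(1/N)\lqs\frac\pi{16M}+O(1/N).
\]
The left side is symmetric. On the top side $|f_N|\lqs e^{\pi kN/(12Y)}$ by \eqref{triv}, which is acceptable for large $Y$. The lower half is covered by \eqref{mirror}.
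\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{rel}]
Take $M=8$ in Corollary \ref{allexp}, and add the two shells with $m=1$ using \eqref{shell}. This leaves the terms with $2\lqs m\lqs8$ and an error $O(e^{0.025N/k})$. For $m\gqs3$, Lemma \ref{wloc} and \eqref{logw} give
\[
-\log|w(0,-m)|\lqs\frac{\cl(\pi/36)}{6\pi}<0.016.
\]
Since $-\log|w(0,-2)|>0.0256$ by \cite{OS2}, we obtain \eqref{rel1} from \eqref{Phiexp}.

For \eqref{rel2} take $h/k=0/1$ and $\gamma\tau=-1/\tau$. The positive members of $\mathcal E(N)$ and $\mathcal C'(N)$ form the families $\mathcal S_2(0/1;N)$ and $\mathcal S_2(1/2;N)$. Directly from \eqref{Qdef}, we have $Q_{01d}(2)=(2d-3)/4$ and $Q_{12d}(2)=-(-1)^d/4$. Hence, with errors $O(e^{\ee N})$,
\[
\sum_{\mathcal E(N)}Q_{ab\sigma}(N)=-\tfrac12\Re\bigl(3\Phi_{0,2}+\Phi_{1,2}\bigr),\qquad
\sum_{\mathcal C'(N)}Q_{ab\sigma}(N)=-\tfrac12\Re\bigl(\Phi_{0,2}-\Phi_{1,2}\bigr).
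\]
The left side of \eqref{rel2} is therefore $-2\Re\Phi_{1,2}(N)+O(e^{\ee N})$. By Lemma \ref{wloc} and \eqref{logw},
\[
-\log|w(1,-2)|\lqs\frac{\cl(23\pi/24)}{4\pi}\lqs\frac{\log2}{96}<0.008.\qedhere
\]
\end{proof}

We have not determined whether the logarithm in the range of $K$ in Theorem \ref{global} can be reduced. Theorem \ref{local} locates the transition at $\kappa=1/\sqrt{48}$, but it makes no claim at that value or outside the two stated ranges of $\kappa$.

{\small
\begin{thebibliography}{O'S16b}

\bibitem[Apo90]{Ap}
Tom M. Apostol.
\newblock {\em Modular functions and Dirichlet series in number theory}.
\newblock Springer-Verlag, New York, second edition, 1990.

\bibitem[BD22]{BD}
Sandro Bettin and Sary Drappeau.
\newblock Modularity and value distribution of quantum invariants of hyperbolic knots.
\newblock {\em Math. Ann.}, 382, 2022. arXiv:1905.02045.

\bibitem[DG14]{DG}
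Michael Drmota and Stefan Gerhold.
\newblock Disproof of a conjecture by Rademacher on partial fractions.
\newblock {\em Proc. Amer. Math. Soc. Ser. B}, 1:121--134, 2014.

\bibitem[Olv74]{Ol}
F. W. J. Olver.
\newblock {\em Asymptotics and special functions}.
\newblock Academic Press, New York, 1974.

\bibitem[Oss86]{Oss}
Robert Osserman.
\newblock {\em A survey of minimal surfaces}.
\newblock Dover, New York, second edition, 1986.

\bibitem[O'S16a]{OS1}
Cormac O'Sullivan.
\newblock Asymptotics for the partial fractions of the restricted partition generating function I.
\newblock {\em Int. J. Number Theory}, 12, 2016. arXiv:1507.07975.

\bibitem[O'S16b]{OS2}
Cormac O'Sullivan.
\newblock Asymptotics for the partial fractions of the restricted partition generating function II.
\newblock {\em Integers}, 16:A78, 2016. Numbering as in arXiv:1507.07977.

\bibitem[O'S16c]{OS3}
Cormac O'Sullivan.
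\newblock Zeros of the dilogarithm.
\newblock {\em Math. Comp.}, 85, 2016. arXiv:1507.07980.

\bibitem[O'S18]{OS4}
Cormac O'Sullivan.
\newblock Partitions and Sylvester waves.
\newblock {\em Ramanujan J.}, 47, 2018. arXiv:1702.03611.

\bibitem[O'S20]{OS5}
Cormac O'Sullivan.
\newblock Rademacher's conjecture and expansions at roots of unity of products generating restricted partitions.
\newblock {\em J. Number Theory}, 216, 2020. arXiv:2001.08115.

\bibitem[Rad73]{Ra}
Hans Rademacher.
\newblock {\em Topics in analytic number theory}.
\newblock Springer-Verlag, New York, 1973.

\bibitem[SZ13]{SZ}
Andrew V. Sills and Doron Zeilberger.
\newblock Rademacher's infinite partial fraction conjecture is (almost certainly) false.
\newblock {\em J. Difference Equ. Appl.}, 19(4):680--689, 2013.

\bibitem[Sze51]{Sz}
George Szekeres.
\newblock An asymptotic formula in the theory of partitions.
\newblock {\em Quart. J. Math. Oxford Ser. (2)}, 2:85--108, 1951.

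\end{thebibliography}
}

\end{document}
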